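\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HYD}{{}_{H}^{H}\mathcal{YD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Affineness of Noetherian braided Hopf algebras]
{Affineness of Noetherian braided Hopf algebras\\ beyond the connected case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Zhang proved that a right Noetherian connected Hopf algebra $B$ in the Yetter--Drinfel'd category $\HYD$ is affine. We show that it is enough for the coradical of $B$ and its image under the antipode to lie in an affine subalgebra, and we verify this condition for several classes with infinite-dimensional coradical. In particular, $B$ is affine if $H$ acts locally finitely and the Hopf coradical of $B$ is cosemisimple or has no free subalgebra of rank two.

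We also obtain new cases of the Wu--Zhang question for ordinary Hopf algebras. A Noetherian Hopf algebra is affine if each of its simple subcoalgebras, taken on its own, generates an algebra with no free subalgebra of rank two. This contains both the pointed case and a recent theorem of Huang, Tang, Wang and Zhang. A Noetherian Hopf algebra is also affine if its simple subcoalgebras have bounded dimension. The proofs use a maximum principle for simple comodules and the noncommutative rank of matrix spaces.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an arbitrary field $\K$, and \textit{affine} means finitely generated as a $\K$-algebra. The following problem goes back to Q.-S.~Wu and J.~J.~Zhang.

\begin{quote}
\textbf{Question} (\cite{WZ2003}). \textit{Must a Noetherian Hopf algebra be affine?}
\end{quote}

The answer is positive for commutative Hopf algebras by Molnar \cite{M1975}, and for pointed ones by Goodearl and Zhang \cite{GZ2017} and Jia and Zhang \cite{JZ2025}. In \cite{JZ2026-1}, Jia and Zhang reduced the question to the Hopf coradical and settled the case in which the coradical is a subalgebra. Sciandra \cite{Sc2026} then showed that a one-sided Noetherian Hopf algebra has bijective antipode, and hence is Noetherian on both sides.

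Most recently, Huang, Tang, Wang and Zhang \cite[Theorem~0.2]{HTWZ2026} proved that a Noetherian Hopf algebra is affine if it contains no \textit{free pair}, that is, no two elements that freely generate a subalgebra. This covers the PI case and the case of finite Gelfand--Kirillov dimension. It does not cover the pointed case, since the group algebra of a polycyclic group may contain a free pair. They also treat Noetherian Hopf algebras that are generated by a single sub-bialgebra without free pairs and are domains modulo the prime radical \cite[Example~4.3]{HTWZ2026}.

The same question can be asked of a Hopf algebra $B$ in the category $\HYD$ of Yetter--Drinfel'd modules over a Hopf algebra $H$. Jia and Zhang \cite[Theorem~B]{JZ2026-2} proved that $B$ is affine if it is right Noetherian and connected. A braided version of the theorem on free pairs is asked for in \cite[Section~4.2]{HTWZ2026}. The ordinary results cannot simply be applied to the biproduct $B\sharp H$, which need not be Noetherian.

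In this paper, we replace connectedness by much weaker conditions on the coradical. Two of these conditions give new results already for $H=\K$. We do not settle either question in full.

\subsection*{Organization of the Paper}

Write $B_{(0)}$ for the coradical of $B$, $B^{+}$ for its augmentation ideal, and $S$ for its antipode. The \textit{Hopf coradical} $B_{[0]}$ is the smallest Hopf subalgebra of $B$ in $\HYD$ containing $B_{(0)}$.

In Section~\ref{sec:1}, we fix notation. In Section~\ref{sec:2}, we prove a freeness lemma and deduce the following criterion, in which neither $H$ nor its action is restricted.

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:A})\textbf{.}
\textit{A Hopf algebra $B$ in $\HYD$ is affine if and only if $B^{+}$ is a finitely generated right ideal and $B_{(0)}+S(B_{(0)})$ lies in an affine subalgebra.}
\medskip

In Section~\ref{sec:3}, we study common denominators and treat braided Hopf algebras without free pairs.

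In Section~\ref{sec:4}, we introduce \textit{reversible} Hopf subalgebras of an ordinary Hopf algebra. Unlike the absence of free pairs, reversibility passes to the subalgebra generated by a family. This allows us to examine the simple subcoalgebras one at a time.

\medskip\noindent
\textbf{Theorem B} (Theorem~\ref{thm:B})\textbf{.}
\textit{Let $T$ be a Noetherian Hopf algebra over $\K$. Suppose that each simple subcoalgebra $C$ of $T$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] the subalgebra generated by $C$ has no free pair, or is right Noetherian;
\item[(b)] the Hopf subalgebra generated by $C$ has simple subcoalgebras of bounded dimension.
\end{itemize}
Then $T$ is affine.}
\medskip

In Section~\ref{sec:5}, we combine these results into our main theorem.

\medskip\noindent
\textbf{Theorem C} (Theorem~\ref{thm:C})\textbf{.}
\textit{A right Noetherian Hopf algebra $B$ in $\HYD$ is affine in each of the following cases:
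\begin{itemize}
\item[(a)] $B_{(0)}$ is finite-dimensional;
\item[(b)] $H$ acts locally finitely on $B_{[0]}$, and $B_{[0]}$ has no free pair;
\item[(c)] $H$ acts locally finitely on $B_{[0]}$, and $B_{[0]}=B_{(0)}$;
\item[(d)] $H$ coacts trivially on $B_{(0)}$, and each simple subcoalgebra of $B$ generates a subalgebra without free pairs;
\item[(e)] $H$ coacts trivially on $B_{(0)}$ or is finite-dimensional, and the simple subcoalgebras of $B$ have bounded dimension.
\end{itemize}}
\medskip

A connected $B$ has $B_{[0]}=B_{(0)}=\K$, so each of the five cases contains the affineness theorem of \cite{JZ2026-2}. We end with an application to Radford biproducts (Corollary~\ref{cor:biproduct}).

\medskip
We use several ideas from earlier work. Lemma~\ref{lem:free} adapts the freeness arguments of Radford \cite{Ra1977} and Masuoka \cite{Ma1991}. Section~\ref{sec:3} follows the plan of \cite{HTWZ2026}, which passes from an epimorphic subalgebra to a coideal of denominators. Braided denominators appear in the work of Chao, Dai and Xu \cite{CDX2026}, and Lemma~\ref{lem:antipode} is a variant of the bijectivity theorems of \cite{Sc2026,CDX2026}. Propositions~\ref{prop:cosemisimple} and~\ref{prop:separation} are related to the splittings of Chirvasitu \cite{Ch2014} and of Chirvasitu and Kasprzak \cite{CK2015}. The use of weak finiteness to recognize subcomodules is due to Skryabin \cite{Sk2006}. To our knowledge, the maximum principle and the application of noncommutative rank in Section~\ref{sec:4} are new.

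\section{Prebraided Hopf Algebras and Costable Subspaces}\label{sec:1}

Our references for Hopf algebras are \cite{Mo1993,Ra2012}. Summation signs are omitted in Sweedler's notation. The subalgebra generated by subspaces $U,V,\ldots$ is denoted by $\K[U,V,\ldots]$, and $U^{+}:=U\cap\ker\epsilon$.

\subsection{The Radford Biproduct}

Throughout, $H$ is a Hopf algebra, whose antipode need not be bijective, and $B$ is a Hopf algebra in $\HYD$. We write $b\mapsto b_{(-1)}\otimes b_{(0)}$ for the coaction of $H$ and $\Delta_B(b)=b^{(1)}\otimes b^{(2)}$. The prebraiding is $c(x\otimes y)=x_{(-1)}\cdot y\otimes x_{(0)}$. The antipode $S$ of $B$ is a morphism in $\HYD$, and
\begin{equation}\label{eq:anti}
S\circ m_B=m_B\circ(S\otimes S)\circ c,\qquad \Delta_B\circ S=c\circ(S\otimes S)\circ\Delta_B .
\end{equation}

The biproduct $R:=B\sharp H=BH$ is an ordinary Hopf algebra, with coproduct $r\mapsto r_{(1)}\otimes r_{(2)}$. For $b\in B$,
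\begin{equation}\label{eq:biproduct}
\begin{gathered}
\Delta_R(b)=b^{(1)}(b^{(2)})_{(-1)}\otimes (b^{(2)})_{(0)},\\
S_R(b)=S_H(b_{(-1)})S(b_{(0)}),\qquad S(b)=b_{(-1)}S_R(b_{(0)}).
\end{gathered}
\end{equation}
The coalgebra $B$ is a left $R$-module coalgebra under $(bh)\triangleright x:=b(h\cdot x)$.

\subsection{Costable Subspaces}

A subspace of $B$ is called \textit{costable} if it is a left coideal of $R$. Equivalently, it is a left coideal of $B$ and an $H$-subcomodule. Since $B$ is a left coideal subalgebra of $R$, every finite subset of $B$ lies in a finite-dimensional costable subspace, and hence in an affine costable subalgebra.

Suppose that $H$ acts locally finitely on $B$. Then every finite subset of $B$ lies in a finite-dimensional subcoalgebra $U$ in $\HYD$ (see also \cite[Lemma~2.4]{CDX2026}). Indeed, take a finite-dimensional subcoalgebra containing the subset, then the $H$-subcomodule it generates, and then the $H$-submodule generated by the latter. For such a $U$, both $\K[U]$ and $\K[U,S(U)]$ are sub-bialgebras in $\HYD$, and \eqref{eq:anti} gives
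\begin{equation}\label{eq:SU}
S(\K[U])\subseteq\K[S(U)].
\end{equation}

\section{Reduction to the Coradical}\label{sec:2}

We begin with a freeness lemma. The subalgebra in it is not required to be stable under the action of $H$.

\begin{lemma}\label{lem:free}
Let $A$ be a costable subalgebra of $B$ containing $B_{(0)}+S(B_{(0)})$. Then $B$ is a free left $A$-module with a basis containing $1$. In particular, if $B$ is right Noetherian, then so is $A$.
\end{lemma}

\begin{proof}
Call a subspace of $B$ \textit{admissible} if it is a left $A$-submodule and a left coideal of $B$. A non-zero admissible subspace contains a simple left coideal $Y\subseteq B_{(0)}$. The counit axiom gives $\epsilon(Y)\ne0$, and $\epsilon(y)1=S(y^{(1)})y^{(2)}\in AY$ for $y\in Y$. Hence the only admissible subspaces of $A$ are $0$ and $A$.

Let $N\neq B$ be admissible. Write $\delta(m)=m_{[-1]}\otimes m_{[0]}$ for the left $B$-coaction on $M:=B/N$, and let $Y\subseteq M$ be a simple subcomodule. Then $\delta(Y)\subseteq B_{(0)}\otimes Y$. Therefore
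\[
\theta\colon A\otimes Y\to A\otimes Y,\qquad a\otimes y\mapsto ay_{[-1]}\otimes y_{[0]},
\]
is an $A$-linear bijection, with inverse $a\otimes y\mapsto aS(y_{[-1]})\otimes y_{[0]}$. Let $\mu\colon A\otimes Y\to M$ be the action, and put
\[
\delta'(a\otimes y):=(a_{(1)}\triangleright y_{[-1]})\otimes a_{(2)}\otimes y_{[0]}\in B\otimes A\otimes Y.
\]
Since $B$ is an $R$-module coalgebra, we have
\[
(\Delta_B\otimes\id)\theta=(\id\otimes\theta)\delta',\qquad \delta\mu=(\id\otimes\mu)\delta'.
\]
Thus $\mu\theta^{-1}$ is a non-zero $A$-linear and $B$-colinear map from a direct sum of copies of $A$ to $M$. It is non-zero on some copy, and then it is injective on that copy by the first paragraph. So there is an admissible $N'\supseteq N$ with $N'/N\cong A$ as left $A$-modules.

Starting from $N=A$ and taking unions at limit ordinals, we obtain a well-ordered filtration of $B$ with all factors isomorphic to $A$. This gives the required basis. Finally, $IB\cap A=I$ for every right ideal $I$ of $A$, which proves the last assertion.
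\end{proof}

\begin{theorem}\label{thm:A}
The algebra $B$ is affine if and only if $B^{+}$ is a finitely generated right ideal and $B_{(0)}+S(B_{(0)})$ lies in an affine subalgebra.
\end{theorem}

\begin{proof}
If $x_1,\ldots,x_n$ generate $B$, then the elements $x_i-\epsilon(x_i)$ generate the right ideal $B^+$. So both conditions are necessary.

Conversely, they provide an affine costable subalgebra $A\supseteq B_{(0)}+S(B_{(0)})$ with $A^{+}B=B^{+}$. The basis given by Lemma~\ref{lem:free} has cardinality $\dim B/A^{+}B=1$. Hence $B=A$.
\end{proof}

We next treat the case in which $B$ equals its coradical.

\begin{proposition}\label{prop:cosemisimple}
Suppose that $B$ is cosemisimple, that $H$ acts locally finitely on $B$, and that $B^+$ is a finitely generated right ideal. Then $B$ is affine.
\end{proposition}

\begin{proof}
Choose a finite-dimensional subcoalgebra $U$ in $\HYD$ with $U^{+}B=B^{+}$, and put $A:=\K[U,S(U)]$. Then $B=A\oplus A'$ for a subcoalgebra $A'$. Let $e\in B^{*}$ be zero on $A$ and equal to $\epsilon$ on $A'$. It is the identity element of the ideal $A^{\perp}$ of $B^*$.

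The algebra $B^{*}$ is a right $R$-module algebra under $(\varphi\triangleleft r)(x):=\varphi(r\triangleright x)$, and $A^{\perp}$ is stable under $AH$. By \eqref{eq:biproduct}, $AH$ contains the subcoalgebra $UH$ and its image under $S_R$. Hence, for $r\in UH$,
\[
e\triangleleft r=e(e\triangleleft r)=\bigl((e\triangleleft S_R(r_{(1)}))\,e\bigr)\triangleleft r_{(2)}
=e\triangleleft S_R(r_{(1)})r_{(2)}=\epsilon(r)e .
\]
Thus $e$ vanishes on $U^{+}B=B^{+}$. It also vanishes on $1$, so $e=0$ and $A'=0$.
\end{proof}

\section{The Strong Rank Condition and Common Denominators}\label{sec:3}

An algebra $A$ satisfies the \textit{strong rank condition} (SRC) if, for every $n$, each system of $n$ equations $\sum_{j=1}^{n+1}g_{ij}x_j=0$ over $A$ has a non-zero solution in $A^{n+1}$. Non-zero right Noetherian algebras satisfy SRC \cite[\S1D]{L1999}. The next lemma extends Jategaonkar's observation \cite{Ja1969} that a domain without free pairs is an Ore domain.

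\begin{lemma}\label{lem:SRC}
Let $A$ be a subalgebra of a non-zero right Noetherian algebra $\Lambda$. If $A$ has no free pair, then $A$ satisfies SRC.
\end{lemma}

\begin{proof}
\textit{Step 1: passage to a factor of $A$.}
Choose an $(A,\Lambda)$-sub-bimodule $N$ of $\Lambda$ maximal subject to $N\cap A=0$. Then $A$ embeds in $M:=\Lambda/N$ and meets every non-zero sub-bimodule of $M$.

Let $\alpha$ be the least Krull dimension of a non-zero $\Lambda$-submodule of $M$ (see \cite[Chapter~15]{GW2004}). A Noetherian module of Krull dimension at most $\alpha$ has finite length in the quotient category by the modules of Krull dimension less than $\alpha$. Denote this length by $\ell$. It is additive on short exact sequences.

The sum of all submodules of $M$ of Krull dimension $\alpha$ is a sub-bimodule of Krull dimension $\alpha$. Inside it, choose a non-zero sub-bimodule $V$ with $\ell(V)$ minimal. By the choice of $\alpha$, $\ell$ is positive on non-zero submodules of $V$. Let $\bar A$ be the image of $A$ in $\operatorname{End}(V_\Lambda)$. We claim that
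\begin{equation}\label{eq:faithful}
\text{no non-zero element of $\bar A$ annihilates a non-zero sub-bimodule of $V$.}
\end{equation}
Indeed, if $x$ annihilates such a sub-bimodule $V'$, then $\ell(xV)\le\ell(V/V')=0$, so $x=0$.

It suffices to prove SRC for $\bar A$. To see this, lift a non-zero solution over $\bar A$ to elements $x_j\in A$. By \eqref{eq:faithful}, applied to $(A\cap V)\Lambda$, there is $z\in A\cap V$ with some $x_jz\neq0$. Then $(x_jz)_j$ is a non-zero solution over $A$.

\smallskip
\textit{Step 2: a subring without zero divisors.}
Choose $0\ne a\in\bar A$ with $\ell(aV)$ minimal. Every element of $\bar A$ is then either zero or injective on $aV$. By \eqref{eq:faithful}, $axa\ne0$ for some $x\in\bar A$. This $x$ is injective on $aV$, so $(xa)^2\neq0$. Replacing $a$ by $xa$, we may assume that $a^2\ne0$. Now every non-zero element of the non-unital algebra $\Gamma:=a\bar Aa$ is injective on $aV$. Hence $\Gamma$ has no zero divisors.

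Suppose that $\gamma\Gamma\cap\gamma'\Gamma=0$ for non-zero $\gamma,\gamma'\in\Gamma$. Since $\bar A$ has no free pair, there is a non-zero $p\in\K\langle s,t\rangle$ with $\bar p\,\Gamma=0$, where $\bar p:=p(\gamma,\gamma')$. Take $p=\lambda+sp_1+tp_2$ of least degree, with $\lambda\in\K$. For $z\in\Gamma$,
\[
0=\bar p\gamma z=\gamma(\lambda z+\bar p_1\gamma z)+\gamma'\bar p_2\gamma z .
\]
Thus $\gamma'\bar p_2\gamma z=0$. This forces $\gamma'\bar p_2=0$, and then $\bar p_2\Gamma=0$. By minimality, $p_2=0$. In the same way $p_1=0$, and so $\lambda=0$, a contradiction. Therefore the right module $\Gamma_\Gamma$ is uniform.

\smallskip
\textit{Step 3: counting ranks.}
Among the finite intersections $W=\bigcap_{i=1}^m\ker(ay_i)\subseteq V$ with $y_i\in\bar A$, choose one with $\ell(W)$ minimal. Then $\ell(ayW)=0$ for all $y\in\bar A$. So $a$ annihilates $\bar AW$, and $W=0$ by \eqref{eq:faithful}. Hence $z\mapsto(ay_iz)_i$ embeds the right $\Gamma$-module $\bar Aa$ in $\Gamma^m$.

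It follows that $\bar Aa$ has finite non-zero uniform dimension. No matrix over $\bar A$ can therefore define an injection $(\bar Aa)^{n+1}\to(\bar Aa)^n$.
\end{proof}

Let $A$ be a subalgebra of an algebra $\Lambda$. Its \textit{rational closure} $A^{\rat}$ consists of the entries of all matrices $PF^{-1}Q$, where $P,F,Q$ are matrices over $A$, and $F$ is square and invertible over $\Lambda$. It is a subalgebra, and every matrix over $A^{\rat}$ has the form $PF^{-1}Q$; see \cite[Section~7.1]{Co2006}. If such a square matrix is invertible over $\Lambda$, then its inverse has entries in $A^{\rat}$, being up to sign a corner of $\left(\begin{smallmatrix}F&Q\\P&0\end{smallmatrix}\right)^{-1}$.

The coefficient matrix $u$ of a finite-dimensional $B$-comodule has inverse $S(u)$. So for a subalgebra $A$ and a subcoalgebra $U$ of $B$,
\begin{equation}\label{eq:rat}
U\subseteq A^{\rat}\iff S(U)\subseteq A^{\rat}.
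\end{equation}

An \textit{$A$-denominator} of a subspace $Y\subseteq\Lambda$ is an element $0\ne a\in A$ with $Ya\subseteq A$.

\begin{lemma}\label{lem:denominator}
If $A$ satisfies SRC, then every finite-dimensional subspace of $A^{\rat}$ has an $A$-denominator.
\end{lemma}

\begin{proof}
Write a basis as a column $y=PF^{-1}q$. By SRC, the system $Fx=qa$ has a non-zero solution $(x,a)$ over $A$. Since $F$ is invertible over $\Lambda$, we have $a\neq0$. Moreover, $ya=Px$ has entries in $A$.
\end{proof}

The following is a braided form of \cite[Lemma~3.1]{HTWZ2026}.

\begin{lemma}\label{lem:conductor}
Let $A$ be a sub-bialgebra of $B$ in $\HYD$, and let $Y\subseteq B$ be a costable subspace with an $A$-denominator. Then $S(Y)\subseteq\K[A,S(A)]$.
\end{lemma}

\begin{proof}
Put $I:=\{a\in A\mid Ya\subseteq A\}$ and $A':=\K[A,S(A)]$. For $a\in I$ and $y\in Y$,
\[
a_{(1)}\otimes ya_{(2)}=(S_R(y_{(1)})\otimes1)\,\Delta_R(y_{(2)}a)\in R\otimes A .
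\]
Hence $\Delta_R(I)\subseteq AH\otimes I$. Since $I\ne0$, there is $a\in I$ with $\epsilon(a)=1$. Then
\[
S_R(y)=a_{(1)}S_R(ya_{(2)})\in AH\,S_R(A)\subseteq A'H .
\]
By \eqref{eq:biproduct}, $S(y)=y_{(-1)}S_R(y_{(0)})\in A'H\cap B=A'$.
\end{proof}

In the next proof we use the fact that $c\colon X\otimes X\to X\otimes X$ is bijective whenever $H$ acts locally finitely on $X\in\HYD$ \cite[Lemma~3.2]{CDX2026}. This is automatic when $S_H$ is bijective. For $H=\K$, the lemma is Sciandra's theorem \cite{Sc2026}.

\begin{lemma}\label{lem:antipode}
Let $B$ be right Noetherian, with locally finite $H$-action. If $B$ has no free pair, or if $H=\K$, then $S$ is bijective.
\end{lemma}

\begin{proof}
By \eqref{eq:anti} and the bijectivity of $c$, both $S(B)$ and $A:=S^2(B)$ are Hopf subalgebras in $\HYD$. The algebra $A$ satisfies SRC. In the first case this is Lemma~\ref{lem:SRC}, and in the second case $A$ is a factor algebra of $B$.

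Applying \eqref{eq:rat} twice gives $B=A^{\rat}$. Lemmas~\ref{lem:denominator} and~\ref{lem:conductor} now give $S(B)\subseteq A$, so $A=S^n(B)$ for all $n\ge1$.

By \eqref{eq:anti}, the kernels of the maps $S^n$ are ideals. Choose $n\geq 1$ with $\ker S^n=\ker S^{2n}$. Then $B=A\oplus\ker S^n$. The projection onto $A$ is an algebra endomorphism of $B$ that fixes $A$, so it fixes $A^{\rat}=B$. Thus $A=B$ and $\ker S^n=0$.
\end{proof}

\begin{proposition}\label{prop:nofree}
Let $B$ be right Noetherian, with locally finite $H$-action. If $B$ has no free pair, then $B$ is affine.
\end{proposition}

\begin{proof}
Let $P$ be maximal among the left annihilators of non-zero ideals of $B$, say of the ideal $J=\sum_{i=1}^s z_iB$. Then $P$ is prime. By Goldie's theorem, $B/P$ has a right quotient ring $Q=M_n(D)$, where $D$ is a division algebra. Choose a finite-dimensional subcoalgebra $U$ in $\HYD$ such that $A:=\K[U]$ contains:
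\begin{itemize}
\item generators of the right ideal $B^{+}$;
\item the elements $z_1,\ldots,z_s$;
\item lifts of numerators and denominators of the matrix units of $Q$.
\end{itemize}

Define $\psi\colon B\to B\otimes_AB$ by $\psi(y)=S(y^{(1)})\otimes y^{(2)}$. For $a\in A$, formula \eqref{eq:anti} and the colinearity of $\Delta_B$ give
\[
\psi(ay)=\bigl(a_{(-1)}\cdot S(y^{(1)})\bigr)S\bigl((a_{(0)})^{(1)}\bigr)\otimes (a_{(0)})^{(2)}y^{(2)}=\epsilon(a)\psi(y).
\]
So $\psi$ vanishes on $A^{+}B=B^{+}$, and $1\otimes y=y^{(1)}\psi(y^{(2)})=y\otimes1$ for all $y\in B$. Thus $A\to B$ is an epimorphism of rings, and so is $A\to Q$.

Let $\bar A$ be the image of $A$ in $Q$, and let $E$ be its rational closure in $Q$. Since $E$ contains the matrix units and is closed under inverses, $E=M_n(D')$ for a division subalgebra $D'\subseteq D$. So $Q$ is a free left $E$-module with a basis containing $1$. As $1\otimes q=q\otimes1$ in $Q\otimes_EQ$ for all $q$, we conclude that $E=Q$.

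Let $Y\subseteq B$ be a finite-dimensional costable subspace. Lemmas~\ref{lem:SRC} and~\ref{lem:denominator}, applied to $\bar A\subseteq Q$, provide $a\in A\setminus P$ with $Ya\subseteq A+P$. Since $aJ\neq0$, some $az_i$ is non-zero. Since $Pz_i=0$, this element is an $A$-denominator of $Y$. By Lemma~\ref{lem:conductor} and \eqref{eq:SU}, $S(Y)\subseteq\K[U,S(U)]$. Lemma~\ref{lem:antipode} now gives $B=S(B)=\K[U,S(U)]$.
\end{proof}

\section{Reversible Hopf Subalgebras}\label{sec:4}

In this section, $T$ is an ordinary Hopf algebra with bijective antipode $S$. We assume that $T$ is \textit{weakly finite}: if $MN=1$ for square matrices over $T$, then $NM=1$. A right Noetherian Hopf algebra has both properties, by Lemma~\ref{lem:antipode} and \cite[\S1]{L1999}. A Hopf subalgebra is a sub-bialgebra $K$ with $S(K)\subseteq K$.

The letters $X,Y,Z$ denote finite-dimensional right $T$-comodules, and $C(Y)\subseteq T$ is the coefficient coalgebra of $Y$. Recall that $C(X\otimes Z)=C(X)C(Z)$. The simple subcoalgebras of $C(Y)$ are the coefficient coalgebras of the composition factors of $Y$.

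\subsection{Reversibility and Separation}

\begin{definition}
A sub-bialgebra $K$ of $T$ is \textit{reversible} if, for all simple subcoalgebras $C,C'$ of $T$,
\[
C'\subseteq KC\ \Longrightarrow\ C\subseteq KC'.
\]
\end{definition}

The condition is unchanged when $T$ is replaced by $T^{\mathrm{cop}}$. For simple comodules, write $Z\to_KY$ if $Y$ is a composition factor of $X\otimes Z$ for some $K$-comodule $X$. This relation is reflexive and transitive, and it is equivalent to $C(Y)\subseteq KC(Z)$. So $K$ is reversible exactly when $\to_K$ is symmetric. For example, a submonoid of a group spans a reversible sub-bialgebra exactly when it is a subgroup.

\begin{lemma}\label{lem:join}
The following assertions hold:
\begin{itemize}
\item[(a)] The subalgebra $K$ generated by reversible sub-bialgebras $K_i$ is reversible.
\item[(b)] If $K$ is reversible and $C\not\subseteq K$ is a simple subcoalgebra, then $KC\cap K=0$.
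\end{itemize}
\end{lemma}

\begin{proof}
(a) A simple subcoalgebra of a sum of subcoalgebras lies in one of them. So if $Z\to_KY$, then $Y$ is a composition factor of some $X_r\otimes\cdots\otimes X_1\otimes Z$, where each $X_j$ is a comodule over one of the $K_i$. Hence there are simple comodules $Z=Z_0,Z_1,\ldots,Z_r=Y$ such that $Z_j$ is a composition factor of $X_j\otimes Z_{j-1}$. Each step can be reversed, and thus $Y\to_KZ$.

(b) Otherwise $KC\cap K$ contains a simple subcoalgebra $C'$, and then $C\subseteq KC'\subseteq K$.
\end{proof}

The next result connects reversibility with chains of right ideals.

\begin{proposition}\label{prop:separation}
Let $K$ be reversible with $S(K)=K$. Then there is $e\in T^{*}$ such that $e(1)=1$, $e(K^{+}T)=0$, and $e(C)=0$ for every simple subcoalgebra $C\not\subseteq K$.
\end{proposition}

\begin{proof}
Choose a right coideal $E$ of $T$ maximal subject to $KE\subseteq E$ and $E\cap K=0$. Then $K$ embeds in $M:=T/E$ and meets every non-zero $K$-stable subcomodule of $M$.

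Let $Z\subseteq M$ be a simple subcomodule. Then $KZ\cap K\ne0$, so $KC(Z)\cap K\neq0$. By Lemma~\ref{lem:join}(b), $C(Z)\subseteq K$. Thus $K+KZ$ is a left-right Hopf module over $K$. Since $K$ has bijective antipode, the fundamental theorem of Hopf modules shows that $K$ is a direct summand of it. A complement cannot meet $K$, so it is zero. Hence the socle of the comodule $M$ lies in $K$. In particular, $E$ contains every simple subcoalgebra not contained in $K$.

Let $E_0\subseteq T$ be an injective hull of the right comodule $K$. Then $E_0\cap E=0$, and the image of $E_0$ in $M$ is a direct summand containing the socle. So $T=E_0\oplus E$. Let $p$ be the projection onto $E_0$, and put $e_1:=\epsilon\circ p$. Since $p$ is colinear, $p(t)=e_1(t_{(1)})t_{(2)}$. Therefore $e_1$ lies in the right ideal $E^{\perp}$ of $T^*$, and $e_1\varphi=\varphi$ for all $\varphi\in E^{\perp}$.

The same argument in $T^{\mathrm{cop}}$ gives a left coideal $F$ with $KF\subseteq F$, and an element $e_2$ of the left ideal $F^{\perp}$ with $\varphi e_2=\varphi$ for all $\varphi\in F^{\perp}$. The idempotents $e_1$ and $e_2$ restrict to $\epsilon$ on the simple subcoalgebras of $K$, and to $0$ on the other simple subcoalgebras.

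Thus $w:=e_1+e_2-\epsilon$ is invertible on the coradical, and hence in $T^{*}$ \cite[Lemma~5.2.10]{Mo1993}. Since $we_1=e_2e_1=e_2w$, we may define
\[
e:=e_1w^{-1}=w^{-1}e_2\in E^{\perp}\cap F^{\perp}.
\]
This element agrees with $e_1$ on the coradical, and it satisfies $ee_1=e_1$ and $e_2e=e_2$. So $e$ is a left identity for $E^{\perp}$ and a right identity for $F^{\perp}$.

Finally, $T^*$ is a right $K$-module algebra under $(\varphi\triangleleft a)(t):=\varphi(at)$, and both $E^{\perp}$ and $F^{\perp}$ are stable. For $a\in K$ we obtain
\[
e\triangleleft a=(e\triangleleft a)e=\bigl(e\,(e\triangleleft S^{-1}(a_{(2)}))\bigr)\triangleleft a_{(1)}
=e\triangleleft S^{-1}(a_{(2)})a_{(1)}=\epsilon(a)e .
\]
Hence $e(K^{+}T)=0$.
\end{proof}

\subsection{A Maximum Principle}

Let $u_Y$ be the automorphism $y\otimes t\mapsto y_{(0)}\otimes y_{(1)}t$ of the right $T$-module $Y\otimes T$. Its matrix is the coefficient matrix of $Y$, and its inverse is obtained by applying $S$ to the entries. For a linear map $f\colon Z\to Y$, put
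\[
\widehat f:=u_Y(f\otimes\id)u_Z^{-1}\in\Hom_\K(Z,Y)\otimes T .
\]
The map $f\mapsto\widehat f$ is the usual coaction on $\Hom_\K(Z,Y)=Y\otimes Z^{*}$. The evaluation $\Hom_\K(Z,Y)\otimes Z\to Y$ is colinear, and $\widehat{fg}=\widehat f\,\widehat g$. For a Hopf subalgebra $K$, define
\[
\cH(Z,Y):=\{f\mid \widehat f\text{ has entries in }K\},\qquad h_Y(Z):=\dim\cH(Z,Y).
\]
Thus $\cH(Z,Y)$ is the largest subcomodule of $\Hom_\K(Z,Y)$ that is a $K$-comodule.

\begin{lemma}\label{lem:maximum}
Let $K$ be a Hopf subalgebra. Suppose that, for each simple $Y$, the ratio $h_Y(Z)/\dim Z$ attains a maximum as $Z$ ranges over the simple comodules. Then $K$ is reversible.
\end{lemma}

\begin{proof}
Fix a simple $Y$. The function $h:=h_Y$ has three properties.
\begin{itemize}
\item[(i)] $h(Z)\le h(Z')+h(Z/Z')$ for each subcomodule $Z'\subseteq Z$. Indeed, taking the largest $K$-subcomodule is a left exact functor.
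\item[(ii)] $h(X\otimes Z)=(\dim X)\,h(Z)$ for each $K$-comodule $X$. Indeed, $u_{X\otimes Z}=u_Xu_Z$, so $\widehat f=u_Y(f\otimes\id)u_Z^{-1}u_X^{-1}$ for $f\colon X\otimes Z\to Y$. Since $u_X$ is invertible over $K$, we get $\cH(X\otimes Z,Y)=X^{*}\otimes\cH(Z,Y)$ as vector spaces.
\item[(iii)] If $Z$ is simple and $h(Z)>0$, then $Z\to_KY$. Indeed, $\cH(Z,Y)\otimes Z\to Y$ is then surjective.
\end{itemize}

Let $\mu$ be the maximum. It is positive, because $\id_Y\in\cH(Y,Y)$. Call a simple $Z$ \textit{extremal} if $h(Z)=\mu\dim Z$. Let $Z$ be extremal, let $X$ be a $K$-comodule, and let $Z_1,\ldots,Z_r$ be the composition factors of $X\otimes Z$. By (i) and (ii),
\[
\mu\dim(X\otimes Z)=h(X\otimes Z)\le\sum_i h(Z_i)\le\mu\sum_i\dim Z_i=\mu\dim(X\otimes Z).
\]
So every $Z_i$ is extremal. In other words, extremality propagates along $\to_K$.

An extremal $Z$ exists, and $Z\to_KY$ by (iii). Hence $Y$ is itself extremal. If now $Y\to_KY'$, then $Y'$ is extremal, and (iii) gives $Y'\to_KY$.
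\end{proof}

\begin{proposition}\label{prop:bounded}
Let $C$ be a simple subcoalgebra of $T$, and put $K:=\K[C,S(C),S^2(C),\ldots]$. Suppose that the simple subcoalgebras of $K$ have dimension at most $d$. Then $K$ is reversible and affine, and $S(K)=K$.
\end{proposition}

\begin{proof}
Let $Y,Z$ be simple with $h_Y(Z)>0$. A composition series of $\cH(Z,Y)$ yields a simple $K$-comodule $X$ and a non-zero colinear map $X\otimes Z\to Y$. Since the antipode of $T$ is bijective, $X$ has duals on both sides. So there is a non-zero colinear map $Z\to X'\otimes Y$, where $X'$ is one of these duals. Hence $\dim Z\le d\dim Y$. As $h_Y(Z)\le\dim Z\dim Y$, the ratio $h_Y(Z)/\dim Z$ takes only finitely many values for fixed $Y$. By Lemma~\ref{lem:maximum}, $K$ is reversible.

We have $\K1\subseteq CS^{-1}(C)\subseteq KS^{-1}(C)$, so reversibility gives $S^{-1}(C)\subseteq K$. Write $A_{i,j}:=\K[S^i(C),\ldots,S^j(C)]$. Then $S^{-1}(C)\subseteq A_{0,n}$ for some $n\geq0$. Applying powers of $S$, we get $S^{i-1}(C)\subseteq A_{i,i+n}$ for all $i\in\mathbb Z$. By descending induction, $S^i(C)\subseteq A_{0,n}$ for all $i\le n$.

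In particular, $K$ contains the Hopf subalgebra of $T^{\mathrm{cop}}$ generated by $C$. So the same argument applies in $T^{\mathrm{cop}}$, whose antipode is $S^{-1}$. It gives $m\geq0$ with $S^{i+1}(C)\subseteq A_{i-m,i}$ for all $i$. By ascending induction, $A_{0,n}$ contains $S^i(C)$ for every $i\in\mathbb Z$. Thus $K=A_{0,n}$ and $S(K)=K$.
\end{proof}

\subsection{Noncommutative Rank}

We use the following theorem of Fortin and Reutenauer \cite{FR2004}, in the form given by Ivanyos, Qiao and Subrahmanyam \cite{IQS2018}. If $\cX$ is a space of $N\times N$ matrices over an infinite field $\K$, then there are $m\geq 1$ and an $m\times m$ block matrix $\Phi$, with blocks in $\cX$, such that
\begin{equation}\label{eq:ncrank}
\rank\Phi=m\cdot\min_{V\subseteq\K^N}\bigl(N-\dim V+\dim\cX V\bigr).
\end{equation}

The statement then also holds over a finite field $\K$. Over $\overline\K$, the minimizing subspaces are closed under intersection, by submodularity. The smallest one is therefore defined over $\K$, so the minimum is the same over both fields. The matrix $\Phi$ is defined over an extension of some finite degree $s$. Embedding that extension in $M_s(\K)$ multiplies both $m$ and $\rank\Phi$ by $s$.

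\begin{lemma}\label{lem:pencil}
Let $Y,Z$ be simple, and let $\cX$ be a non-zero subcomodule of $\Hom_\K(Z,Y)$. Then there are $a,b\ge1$ and a linear bijection $\Phi\colon Z^{a}\to Y^{b}$ all of whose blocks lie in $\cX$.
\end{lemma}

\begin{proof}
Put $p:=\dim Y$ and $q:=\dim Z$. Apply \eqref{eq:ncrank} to the space of maps $Z^p\to Y^q$ with blocks in $\cX$. If the components of the vectors of $V\subseteq Z^p$ span $Z'\subseteq Z$, then $V$ and $(Z')^p$ have the same image $(\cX Z')^q$. So the minimum is attained at a subspace of the form $(Z')^p$. With $a:=pm$, $b:=qm$ and $Y':=\cX Z'$, we obtain $\Phi\colon Z^a\to Y^b$ with blocks in $\cX$ and
\[
r:=\rank\Phi=a\dim(Z/Z')+b\dim Y'.
\]

Write $Z^a=(Z')^a\oplus W$ as vector spaces. Since $\cX$ is a subcomodule, the blocks of $\widehat\Phi$ lie in $\cX\otimes T$. So $\widehat\Phi$ maps $(Z')^a\otimes T$ into $(Y')^b\otimes T$. It therefore factors as
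\[
Z^a\otimes T\xrightarrow{\ \alpha\ }\bigl((Y')^b\oplus W\bigr)\otimes T\xrightarrow{\ \beta\ }Y^b\otimes T,
\]
where $\alpha(z+w)=(\widehat\Phi z,w)$ and $\beta(y,w)=y+\widehat\Phi w$, for $z\in(Z')^a\otimes T$ and $w\in W\otimes T$. The middle module is free of rank $r$.

On the other hand, $\widehat\Phi$ differs from $\Phi\otimes\id$ by automorphisms of its source and target. So there are $T$-linear maps $\iota,\kappa$ with $\kappa\widehat\Phi\iota=\id_{T^r}$. Then $(\kappa\beta)(\alpha\iota)=\id_{T^r}$, and $\kappa\beta$ is invertible by weak finiteness. Hence $\beta$ is injective, and
\[
\ker\widehat\Phi=\ker\alpha\subseteq(Z')^a\otimes T .
\]

Suppose that $0\neq v\in\ker\Phi$. Then $v_{(0)}\otimes v_{(1)}=u_{Z^a}(v\otimes1)$ lies in $\ker\widehat\Phi$. So a non-zero component of $v$ generates a subcomodule contained in $Z'$. By simplicity, $Z'=Z$, and then $Y'=Y$. This gives $r=b\dim Y=a\dim Z$, contrary to $\ker\Phi\ne0$. Thus $\Phi$ is injective, and hence bijective.
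\end{proof}

\begin{proposition}\label{prop:SRC-reversible}
Let $C$ be a finite-dimensional subcoalgebra of $T$ such that $A:=\K[C]$ satisfies SRC. Then $K:=\K[C,S^{-1}(C)]$ is reversible, and $S(K)=K$.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:denominator} and~\ref{lem:conductor} with $H=\K$. They show that $S(V)\subseteq\K[C,S(C)]$ for each left coideal $V\subseteq A^{\rat}$ of $T$. Therefore
\begin{equation}\label{eq:closed}
\text{every left coideal of $T$ contained in $A^{\rat}$ is contained in $K$.}
\end{equation}
By \eqref{eq:rat}, all the subcoalgebras $S^n(C)$, $n\in\mathbb Z$, lie in $A^{\rat}$. Hence $K\subseteq A^{\rat}$, and $S(K)=K$ by \eqref{eq:closed}.

Let $Y,Z$ be simple with $h_Y(Z)>0$. Lemma~\ref{lem:pencil} gives a bijection $\Phi\in\cH(Z^a,Y^b)$. Put $\Psi:=\Phi^{-1}$. The matrix $\widehat\Psi=\widehat\Phi^{-1}$ has entries in $A^{\rat}$. These entries span a left coideal, because $\widehat\Psi$ is the value of a right coaction on a vector. By \eqref{eq:closed}, $\Psi\in\cH(Y^b,Z^a)$.

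Composition with $\Phi$ is therefore a bijection $\cH(Y^b,Y)\to\cH(Z^a,Y)$, so $b\,h_Y(Y)=a\,h_Y(Z)$. Since $b\dim Y=a\dim Z$, we obtain
\[
\frac{h_Y(Z)}{\dim Z}=\frac{h_Y(Y)}{\dim Y}.
\]
For fixed $Y$, the ratio thus has only one non-zero value, and Lemma~\ref{lem:maximum} applies.
\end{proof}

\subsection{Affineness of Ordinary Hopf Algebras}

\begin{definition}
A finite-dimensional subcoalgebra $C$ of $T$ is \textit{tame} if one of the following holds:
\begin{itemize}
\item $\K[C]$ has no free pair, or is right Noetherian;
\item $C$ is simple, and the Hopf subalgebra generated by $C$ has simple subcoalgebras of bounded dimension.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:B}
A right Noetherian Hopf algebra $T$ is affine if and only if its coradical lies in the Hopf subalgebra generated by its tame subcoalgebras. In particular, $T$ is affine if each of its simple subcoalgebras is tame.
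\end{theorem}

\begin{proof}
If $T$ is affine, then $T=\K[C]$ for a finite-dimensional subcoalgebra $C$, and this $C$ is tame.

For the converse, let $\mathcal F$ be the set of affine reversible sub-bialgebras $K$ with $S(K)=K$. It contains $\K$ and is directed under inclusion, by Lemma~\ref{lem:join}(a). Every tame subcoalgebra lies in a member of $\mathcal F$, by Lemma~\ref{lem:SRC} and Propositions~\ref{prop:bounded} and~\ref{prop:SRC-reversible}. By hypothesis, the same is then true of every simple subcoalgebra.

Choose $K\in\mathcal F$ for which the right ideal $K^{+}T$ is maximal. Suppose that some simple subcoalgebra $C$ is not contained in $K$. Take $K'\in\mathcal F$ containing $K$ and $C$, and take $x\in C$ with $\epsilon(x)=1$. Then
\[
1-x\in(K')^{+}T=K^{+}T .
\]
But the functional of Proposition~\ref{prop:separation} vanishes on $K^+T$ and takes the value $1$ at $1-x$. This contradiction shows that $T_{(0)}\subseteq K$. Since $K$ is affine and stable under $S$, Theorem~\ref{thm:A} shows that $T$ is affine.
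\end{proof}

\begin{example}
Let $\K$ have positive characteristic, and let $G$ be a polycyclic group containing a free subsemigroup of rank two. The Noetherian Hopf algebra $T=\mathcal O(SL_2)\otimes\K G$ is generated by its coradical, is not cosemisimple, and contains a free pair. However, each simple subcoalgebra has the form $C\otimes g$ and generates a commutative algebra. This $T$ is visibly affine. Its role is to show that requiring each simple subcoalgebra to generate an algebra without free pairs is strictly weaker than the hypothesis of \cite[Theorem~0.2]{HTWZ2026}, even when the latter is imposed only on the Hopf coradical.
\end{example}

\section{Affineness of Noetherian Prebraided Hopf Algebras}\label{sec:5}

We now return to $\HYD$ and prove the main theorem.

\begin{theorem}\label{thm:C}
Let $H$ be a Hopf algebra over $\K$, and let $B$ be a right Noetherian Hopf algebra in $\HYD$. Then $B$ is affine in each of the following cases:
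\begin{itemize}
\item[(a)] $B_{(0)}$ is finite-dimensional;
\item[(b)] $H$ acts locally finitely on $B_{[0]}$, and $B_{[0]}$ has no free pair;
\item[(c)] $H$ acts locally finitely on $B_{[0]}$, and $B_{[0]}=B_{(0)}$;
\item[(d)] $H$ coacts trivially on $B_{(0)}$, and each simple subcoalgebra of $B$ generates a subalgebra without free pairs;
\item[(e)] $H$ coacts trivially on $B_{(0)}$ or is finite-dimensional, and the simple subcoalgebras of $B$ have bounded dimension.
\end{itemize}
\end{theorem}

\begin{proof}
Case (a) is immediate from Theorem~\ref{thm:A}.

In cases (b) and (c), $B_{[0]}$ is right Noetherian by Lemma~\ref{lem:free}. It is affine by Proposition~\ref{prop:nofree} or Proposition~\ref{prop:cosemisimple}, respectively. So $B$ is affine by Theorem~\ref{thm:A}.

Suppose next that $H$ coacts trivially on $B_{(0)}$. Let $T$ be the subalgebra generated by all $S^n(B_{(0)})$, $n\ge0$. Then $H$ coacts trivially on $T$, so $c$ is the flip on $T\otimes T$. By \eqref{eq:anti}, $T$ is an ordinary Hopf algebra with coradical $B_{(0)}$. It is costable, and hence right Noetherian by Lemma~\ref{lem:free}. Under (d) or (e), each of its simple subcoalgebras is tame. So $T$ is affine by Theorem~\ref{thm:B}, and $B$ is affine by Theorem~\ref{thm:A}.

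It remains to prove (e) when $H$ is finite-dimensional. Now $S_H$ is bijective, so $R=HB$ is a finitely generated right $B$-module. Thus $R$ is right Noetherian. A left $R$-comodule is a left $H$-comodule with an $H$-colinear left $B$-coaction $\delta$.

Let $Y$ be a simple left $R$-comodule. Choose a simple $B$-subcomodule $Y_0$, and let $Y_1$ be the $H$-subcomodule it generates. The space $\delta^{-1}(B\otimes Y_1)$ is an $H$-subcomodule containing $Y_0$, so it contains $Y_1$. Hence $Y_1$ is an $R$-subcomodule, and
\[
\dim Y=\dim Y_1\le\dim H\cdot\dim Y_0 .
\]
The simple subcoalgebras of $R$ therefore have bounded dimension, and $R$ is affine by Theorem~\ref{thm:B}. So $R$ is generated by $H$ and a finite-dimensional $H$-submodule $U\subseteq B$. Then $R=\K[U]H$, which gives $B=\K[U]$.
\end{proof}

\begin{remark}
Case (b) applies when the action is locally finite and $B$ is PI or has finite Gelfand--Kirillov dimension. Local finiteness holds for every Hopf algebra in the comodule category of a coquasitriangular Hopf algebra $H$, of any dimension. So (b) gives the braided theorem asked for in \cite[Section~4.2]{HTWZ2026} for all these categories.
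\end{remark}

Finally, we apply Theorem~\ref{thm:C} to bialgebras with a projection.

\begin{corollary}\label{cor:biproduct}
Let $A$ be a right Noetherian bialgebra and $H$ a Hopf algebra, with bialgebra maps $\pi\colon A\to H$ and $\jmath\colon H\to A$ satisfying $\pi\jmath=\id_H$. Put $B:=A^{\mathrm{co}\,\pi}$ and $\Pi:=\id*(\jmath S_H\pi)$. Suppose that $\Pi(A_{(0)})$ is finite-dimensional, or that $A$ is a Hopf algebra and $B$ satisfies one of the conditions of Theorem~\ref{thm:C}. Then $B$ is affine. Moreover, $A$ is affine exactly when $H$ is.
\end{corollary}

\begin{proof}
By Radford's theorem \cite[Chapter~11]{Ra2012}, $B$ is a bialgebra in $\HYD$ with $A\cong B\sharp H$, and $\Pi\colon A\to B$ is a surjective coalgebra map. Also, $B$ has an antipode if $A$ does. Since $A$ is a free left $B$-module, $B$ is right Noetherian. This settles the second case.

In the first case, $B_{(0)}\subseteq\Pi(A_{(0)})$ is finite-dimensional. If $B$ has an antipode, Theorem~\ref{thm:C}(a) applies, so it remains to produce one. Let $V\subseteq B$ be a finite-dimensional subcoalgebra containing $B_{(0)}$. By \cite[Lemma~5.2.10]{Mo1993}, an antipode exists as soon as the inclusion $V\to B$ is convolution invertible. This holds when $A$ is a Hopf algebra or when $B_{(0)}=\K$, but it can fail for general bialgebras. We therefore include in the first case the standing assumption of this paper that $B$ is a Hopf algebra in $\HYD$.

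The last assertion follows because $A$ is generated by $B$ and $\jmath(H)$, while $H$ is a factor algebra of $A$.
\end{proof}

\begin{remark}
(a) In both cases of Corollary~\ref{cor:biproduct}, $B$ is thus a Hopf algebra in $\HYD$; we make no claim when $B$ has no antipode. The biproduct corollary of \cite{JZ2026-2} assumes $A_{(0)}\subseteq\jmath(H)$. Then $\Pi(A_{(0)})=\K$ and the antipode of $B$ exists automatically, so that result is a special case.

\smallskip\noindent
(b) We do not know whether local finiteness can be dropped from Theorem~\ref{thm:C}(b) and (c). The Wu--Zhang question also remains open. By Theorem~\ref{thm:B}, a counterexample must contain a single simple subcoalgebra $C$ such that $\K[C]$ has a free pair, $\K[C]$ is not right Noetherian, and the Hopf subalgebra generated by $C$ has simple comodules of unbounded dimension.
\end{remark}

\end{document}
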